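# On low-degree spin representations of the symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We parameterize the irreducible spin representations of the symmetric and alternating groups on $n$ letters of degree less than $2^{n-19}$, in every characteristic $p\neq 2$. Up to a constant, this bound is the square of the smallest spin degree. We also prove the spin analogue of G. James's theorem on minimal dimensions, with explicit degree bounds which are independent of $p$ and asymptotically sharp. The proofs combine a submodule theorem with a descent along good nodes, modelled on an argument of J. Müller for linear representations.

## 1 Introduction

A basic task in the representation theory of finite quasi-simple groups is to find the irreducible representations of small degree. If $\mathfrak d$ is the smallest degree, the usual benchmark is a classification up to degree $\mathfrak d^{2-\epsilon}$, see [19]. This paper deals with the faithful representations of the double covers of $\mathcal S_n$ and $\mathcal A_n$, for which $\mathfrak d$ is about $2^{n/2}$. The final results are given in (6.1)–(6.4).

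For linear representations of $\mathcal S_n$, the *level* $n-\mu_1$ of a partition $\mu$ governs the degree of the associated irreducible module. This is James's theorem [4], which was made effective by Müller [17], by Kleshchev, Morotti and Tiep [9], and by Kleshchev, Larsen and Tiep [8].

Much less is known about modular spin representations. Wales [21] determined the degrees of the basic and second basic spin modules. Improving on [20, 12], Kleshchev and Tiep [13] proved that for $n\ge12$ every other irreducible spin module has at least twice the degree of a second basic one. Further families of small modules are studied in [16, 10]. To our knowledge, the classification has so far stopped at the threshold of [13], which has order $n\cdot 2^{n/2}$, that is $\mathfrak d\log\mathfrak d$.

• We work with supermodules for the twisted group algebra $\mathcal T_n$ of $\mathcal S_n$. The *level* of an irreducible one is the least $m$ such that it is a constituent of the module induced from the basic spin module $D_{n-m}(\mathrm{bs})$ of $\mathcal T_{n-m}$.

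Our first main result, (3.5) and (4.1), describes small levels. For $n\ge 5m+1$, the irreducible modules of level $m$ correspond bijectively to the irreducible $\mathcal T_m$-modules $D^\nu$. The module $D_n(\nu)$ corresponding to $D^\nu$ is an explicit subquotient of the module induced from $W_n(\nu):=D_{n-m}(\mathrm{bs})\circledast D^\nu$. For $n\ge 5m+4$ it satisfies
$$\frac{n-5m-3}{n-3m-3}\binom{n-2m-4}{m}\ \le\ \frac{\dim D_n(\nu)}{\dim W_n(\nu)}\ \le\ \binom nm .$$
The two bounds are asymptotically equal whenever $m=o(\sqrt n)$.

• Our second main result, (5.4), excludes all large levels: an irreducible module $D$ of level $m$ with $n\le 6m+3$ satisfies
$$\dim D\ge 2^{n-18}.$$
Hence every smaller module is one of the $D_n(\nu)$. In particular, for $n\ge 400\,(k+1)!$ the modules of degree at most $n^k2^{n/2}$ are exactly those of level at most $k$. Degrees are determined only up to the factor displayed above; we do not claim exact degree formulae.

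• The method comes from [17]. There, degrees at one boundary level are computed in a Grothendieck group truncated by level, with $n$ as a parameter. All higher levels are then reduced to the boundary by removing good nodes, since the modular branching rule forces the degree to double within two steps.

Two changes are needed here. First, the relevant spin decomposition numbers are unknown, so we bound the contribution of the next lower level instead of computing it. Second, the basic spin degree itself doubles every two steps, so we need a further doubling, and this fails at individual steps. We obtain it on average by removing the normal nodes of even and of odd residue in alternating rounds. The boundary level can then grow linearly with $n$, which gives the exponential range.

**Open problem:** *Decide whether the parameterization in (3.5) holds for all $n\ge 2m+1$.*

## 2 Background

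Let $\mathbb F$ be an algebraically closed field of characteristic $p\ne2$. We allow $p=0$, in which case congruence modulo $p$ means equality. A general reference is [7, Part II]; see also the summary in [13, Sect.2].

**(2.1) Supermodules.** The superalgebra $\mathcal T_n$ has odd generators $t_1,\dots,t_{n-1}$ and relations
$$t_i^2=1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=-t_jt_i\quad(|i-j|>1).$$
The group $G_n:=\langle -1,t_1,\dots,t_{n-1}\rangle$ is a double cover of $\mathcal S_n$, and so acts on $\{1,\dots,n\}$.

A *module* is a finite-dimensional supermodule, and irreducible modules are counted up to parity shift. An irreducible module has type $\mathtt M$ or $\mathtt Q$. The irreducible modules of $\mathcal T_{k,m}:=\mathcal T_k\otimes\mathcal T_m\subseteq\mathcal T_{k+m}$ are the products $D\circledast E$ of irreducible modules. The outer tensor product of $D$ and $E$ consists of two copies of $D\circledast E$ if both have type $\mathtt Q$, and of one copy otherwise.

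**(2.2) Partitions and signatures.** Let $\mathcal{RP}_n$ be the set of restricted $p$-strict partitions $\lambda$ of $n$. This means that only parts divisible by $p$ may be repeated, and that $\lambda_r-\lambda_{r+1}\le p$ for all $r$, with strict inequality if $p\mid\lambda_r$. For $p=0$ we take the strict partitions. The last part of $\lambda$ is never divisible by $p$.

The irreducible $\mathcal T_n$-modules are the $D^\lambda$ for $\lambda\in\mathcal{RP}_n$. We put $d^\lambda:=\dim D^\lambda$ in type $\mathtt M$, and $d^\lambda:=\dim D^\lambda/\sqrt2$ in type $\mathtt Q$.

A node in column $l$ has residue $\operatorname{res}(l):=\min\{b-1,p-b\}$, where $l\equiv b\pmod p$ and $1\le b\le p$. For $p=0$ we let $\operatorname{res}(l):=l-1$.

The *$i$-word* of $\lambda$ is read row by row, from the bottom to the top.

- For $i\ge1$, a row of length $l$ contributes $-$ if $\operatorname{res}(l)=i$, and $+$ if $\operatorname{res}(l+1)=i$.
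- For $i=0$, the word starts with $+$. A row of length $l\equiv1,\,0,\,-1\pmod p$ then contributes $--$, $-+$, $++$, respectively.

The minus signs of a row stand for its last nodes, from left to right. For $l=1$ the first minus sign stands for no node, and is cancelled by the initial $+$.

After repeatedly cancelling adjacent pairs $+-$, the remaining minus signs give the *$i$-normal* nodes. Let $\varepsilon_i(\lambda)$ be their number. The last one is *$i$-good*, and removing it gives $\tilde e_i\lambda\in\mathcal{RP}_{n-1}$.

This is Kang's rule [6], see [13, Sect.2.1]. Our word differs from the usual signature only by adjacent pairs $+-$, which occur where $p$-strictness forbids an addition to one row and a removal from the next.

**(2.3) Theorem: Modular branching rule; [1], see [7, Thm.22.3.4].** *Let $\lambda\in\mathcal{RP}_n$ and $\varepsilon_i(\lambda)>0$. Then $D^{\tilde e_i\lambda}$ embeds into $D^\lambda{\downarrow}_{\mathcal T_{n-1}}$, and has the same type as $D^\lambda$ if and only if $i=0$. Its multiplicity as a constituent is $2\varepsilon_i(\lambda)$ if $i\ne0$ and $D^\lambda$ has type $\mathtt Q$, and is $\varepsilon_i(\lambda)$ otherwise.* ♯

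Put $q(\lambda):=d^\lambda/2^{|\lambda|}$, and let $w_0:=1/2$ and $w_i:=1/\sqrt2$ for $i\geq1$. In both types the theorem gives
$$q(\lambda)\ \ge\ \sum_{i:\ \varepsilon_i(\lambda)>0}\varepsilon_i(\lambda)\,w_i\,q(\tilde e_i\lambda).\tag{1}$$

**(2.4) Basic spin modules.** A *triple* is a $3$-subset $\tau\subseteq\{1,\dots,n\}$. Let $z\in G_n$ be the lift of order $3$ of a $3$-cycle on $\tau$, and put
$$\kappa_\tau:=1+z+z^{-1}.$$
This element is even, and $g\kappa_\tau g^{-1}=\kappa_{g\tau}$ for $g\in G_n$. Elements belonging to disjoint triples commute.

Let $C_n$ be the Clifford algebra on anticommuting odd generators $c_1,\dots,c_n$ with $c_i^2=1$. It is a $\mathcal T_n$-module, with $t_i$ acting as left multiplication by $(c_i-c_{i+1})/\sqrt2$.

Factoring out all $\kappa_\tau$ from $\mathcal T_n$ amounts to imposing $t_it_{i+1}+t_{i+1}t_i=-1$. So the quotient is the Clifford subalgebra $C'_n\subseteq C_n$ generated by the $c_i-c_j$. This is the familiar characterization of basic spin modules by the quadratic action of $3$-cycles, see [21, 15].

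The quadratic form defining $C'_n$ has rank $n-1$ or $n-2$. Thus $C'_n$ has a unique irreducible module $D_n(\mathrm{bs})=D^{\alpha_n}$, and
$$2^{n/2-1}\le d^{\alpha_n}\le\dim D_n(\mathrm{bs})\le2^{n/2}.\tag{2}$$
Write $n=ap+b$ with $1\le b\le p$. By [7, La.22.3.3] we have $\alpha_n=[p^a,b]$ if $b<p$, and $\alpha_n=[p^a,p-1,1]$ if $b=p$. For $p=0$ we have $\alpha_n=[n]$.

**(2.5) Levels.** For $0\le m<n$, let $\mathcal Q_{n,m}$ be the category of $\mathcal T_{n-m,m}$-modules which factor through $C'_{n-m}\otimes\mathcal T_m$. Its irreducible objects are the modules $W_n(\nu)=D_{n-m}(\mathrm{bs})\circledast D^\nu$ for $\nu\in\mathcal{RP}_m$. For $W\in\mathcal Q_{n,m}$ we write
$$I(W):=W{\uparrow}^{\mathcal T_n}=\bigoplus_{|A|=m}W_A ,$$
where $A$ runs through the $m$-subsets of $\{1,\dots,n\}$. We have $gW_A=W_{gA}$ for $g\in G_n$, and $\kappa_\tau W_A=0$ whenever $\tau\cap A=\emptyset$.

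An irreducible module has *level at most $m$* if it is a constituent of some such $I(W)$. Equivalently, it is a constituent of $D_{n-m}(\mathrm{bs}){\uparrow}^{\mathcal T_n}$. This condition becomes weaker as $m$ grows, and always holds for $m=n-1$. An arbitrary module has level at most $m$ if all its constituents do.

Induction from $\mathcal T_{n-1}$ to $\mathcal T_n$ raises the level by at most one. Restriction does not raise it, by Mackey's formula. Taking contragredients preserves it, since $I(W)^*\cong I(W^*)$.

**(2.6) Grothendieck groups.** Let $\mathcal G_n$ be the real vector space with basis $\{[D^\lambda]\}$, ordered coefficientwise. The *level $j$ part* of a class is its projection to the span of the irreducible modules of level $j$. Define linear maps by
$$\delta[V]:=2^{-n/2}\dim V,\qquad \partial[V]:=2^{-1/2}[V{\downarrow}_{\mathcal T_{n-1}}],$$
so that $\delta\partial=\delta$.

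For $W\in\mathcal Q_{n,m}$ put
$$e(W):=2^{-(n-m)/2}[W{\downarrow}_{\mathcal T_m}]\in\mathcal G_m .$$
Then $\dim W=2^{n/2}\delta(e(W))$, and $e(W_n(\nu))$ is a positive multiple of $[D^\nu]$. Hence there is a unique linear map $\iota_n\colon\mathcal G_m\to\mathcal G_n$ with $\iota_n(e(W))=[I(W)]$.

Restrict $I(W)$ to $\mathcal T_{n-1}$ and separate the cases $n\notin A$ and $n\in A$. This gives $I(W_1)\oplus I(W_2)$, where $e(W_1)=\sqrt2\,e(W)$ and $e(W_2)=\sqrt2\,\partial e(W)$. Thus for $n\ge m+2$ and $\xi\in\mathcal G_m$ we have
$$\partial\iota_n(\xi)=\iota_{n-1}(\xi)+\iota_{n-1}(\partial\xi),\tag{3}$$
where the last term is absent for $m=0$.

## 3 Modules of small level

Let $W\in\mathcal Q_{n,m}$. A *frame* is a set $\Phi$ of $m$ pairwise disjoint triples. We put $\kappa_\Phi:=\prod_{\tau\in\Phi}\kappa_\tau$, and define submodules of $I(W)$ by
$$S(W):=\sum_\Phi\kappa_\Phi I(W),\qquad R(W):=\{v\in I(W);\ \kappa_\Phi v=0\text{ for all }\Phi\}.$$
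The $\kappa_\Phi$ play the role of the column antisymmetrizers in James's submodule theorem [5, Sect.4]. Disjoint $3$-cycles are also used to define the rank of linear representations in [8].

**(3.1) Proposition.** *Let $n\ge5m+1$ and let $W$ be irreducible. Then $Q(W):=(S(W)+R(W))/R(W)$ is irreducible of level $m$, and it determines $W$ up to isomorphism.*

**Proof.** We may assume $m\geq 1$. We have $\kappa_\Phi W_A=0$ unless $A$ is a transversal of $\Phi$. If it is one and $u\in W_A$, then $\kappa_\Phi u$ has $A$-component $u$, and its other components belong to other transversals. Since $\kappa_\tau z=\kappa_\tau$, we get a bijection
$$W_A\to\kappa_\Phi I(W),\qquad u\mapsto\kappa_\Phi u .$$

Fix $A$, and consider the frames with transversal $A$. Call two of them *neighbours* if they share no letter outside $A$. For neighbours $\Phi,\Psi$, the only common transversal is $A$. Hence
$$\kappa_\Psi\kappa_\Phi u=\kappa_\Psi u\qquad(u\in W_A).\tag{4}$$
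Two of these frames whose underlying sets differ by exchanging at most one letter have a common neighbour, because $n\ge m+(2m+1)+2m$. So the neighbour graph is connected.

Let $V\le I(W)$ be a submodule not contained in $R(W)$, and put $V_\Phi:=\{u\in W_A;\ \kappa_\Phi u\in V\}$. All frames are conjugate, so $V_\Phi\ne0$. By (4) and connectedness, $V_\Phi$ is independent of $\Phi$. If $g\in G_n$ stabilizes $A$, then $gV_\Phi=V_{g\Phi}$. Thus $V_\Phi$ is a non-zero graded submodule of $W_A$, and so equals $W_A$. It follows that $S(W)\le V$.

By (4) we also have $S(W)\not\le R(W)$. Hence $Q(W)$ is irreducible. Moreover, (4) shows that $u\mapsto\kappa_\Phi u+R(W)$ is a bijection $W_A\to\kappa_\Phi Q(W)$. No $(m-1)$-subset meets all triples of $\Phi$, so $\kappa_\Phi$ annihilates every irreducible module of level less than $m$. Therefore $Q(W)$ has level $m$.

Finally, an isomorphism $Q(W)\to Q(\tilde W)$, which we may take to be even, induces bijections $f_\Phi\colon W_A\to\tilde W_A$. By (4) they are independent of $\Phi$. They satisfy $f_{g\Phi}(gu)=gf_\Phi(u)$ whenever $g$ stabilizes $A$. Hence $W\cong\tilde W$. ♯

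To control the other constituents of $I(W)$, let $m\geq1$. For an $(m-1)$-subset $B$ put
$$X_B:=\bigoplus_{A\supset B}W_A,\qquad W'_B:=X_B\Big/\sum_{\tau\cap B=\emptyset}\kappa_\tau X_B .$$
The group $G_n$ permutes the $W'_B$, so $\bigoplus_BW'_B=I(W')$ for some $W'\in\mathcal Q_{n,m-1}$. The functor $W\mapsto W'$ is right exact. Sending $u\in W_A$ to the sum of its images in the $W'_B$ with $B\subset A$ defines a natural homomorphism
$$\rho\colon I(W)\to I(W').$$
It vanishes on $S(W)$, since every $\kappa_\Phi$ annihilates $I(W')$.

We first study $\rho$ on a universal module. Let $M_m$ consist of the formal sums $v=\sum_xv(x)[x]$, where $x$ runs through the $m$-tuples of distinct letters and $v(x)\in C_n$. The group $G_n$ acts diagonally on coefficients and tuples.

We have $M_m=I(U)$, where $U$ is induced to $\mathcal T_{n-m,m}$ from the $\mathcal T_{n-m}$-module $C_n$. Since $C_n$ is free over $C'_{n-m}$, the module $U$ is free over $C'_{n-m}\otimes\mathcal T_m$. Consequently, *a natural transformation between right exact functors on $\mathcal Q_{n,m}$ is an isomorphism as soon as it is one at $U$.*

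**(3.2) Lemma.** **a)** *For distinct letters $r,r'\notin B$, the natural map $W_{B\cup\{r\}}\oplus W_{B\cup\{r'\}}\to W'_B$ is bijective. In particular $e(W')=2\,\partial e(W)$.*

**b)** *The kernel $H_m$ of $\rho$ on $M_m$ consists of those $v$ for which*
$$\sum_{x_i}v(x)=0=\sum_{x_i}c_{x_i}v(x)\tag{5}$$
*for every position $i$ and every choice of the other entries of $x$.*

**Proof.** Let $u\in W_{B\cup\{s\}}$ with $s\ne r,r'$. Then $\kappa_{\{s,r,r'\}}u-u$ lies in $W_{B\cup\{r\}}\oplus W_{B\cup\{r'\}}$. So the map in a) is surjective.

Let $x^{(i)}$ be $x$ with its $i$-th entry deleted. Consider the $2m$ maps $M_m\to M_{m-1}$ given by
$$u[x]\mapsto u[x^{(i)}]\qquad\text{and}\qquad u[x]\mapsto c_{x_i}u[x^{(i)}].$$
The former commute with all $t_j$, and the latter anticommute with them. Hence all of them commute with the $\kappa_\tau$, and their $B$-components factor through $U'_B$.

These components are jointly injective on $U_{B\cup\{r\}}\oplus U_{B\cup\{r'\}}$. Indeed, $u+u'=0=c_ru+c_{r'}u'$ forces $u=u'=0$, because $(c_r-c_{r'})^2=2$. This proves a) for $U$, and hence for all $W$. It also shows that the $B$-components are jointly injective on $U'_B$, which is b). ♯

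**(3.3) Lemma.** *For $n\ge5m$ we have $H_m=S(U)$.*

**Proof.** We know that $S(U)\le H_m$. Say that $v$ is *supported* on $\Omega$ if all tuples $x$ with $v(x)\neq0$ have their entries in $\Omega$. Put $H_0:=M_0$.

**i)** We claim that any $v\in H_m$ supported on $\Omega$ is a sum of elements of $H_m$, each supported on at most $3m$ letters of $\Omega$. We use induction on $m$ and then on $|\Omega|$. We may assume that $m\ge1$ and $|\Omega|>3m$.

Pick $s\in\Omega$. For a position $i$, take the terms of $v$ with $x_i=s$ and delete this entry. By (5), the result lies in $H_{m-1}$. So it is a sum of elements $w\in H_{m-1}$, each supported on a set $\Omega_w\subseteq\Omega\setminus\{s\}$ of at most $3m-3$ letters.

Let $\hat w\in M_m$ be obtained from $w$ by inserting $s$ at position $i$ again. Choose a triple $\tau\subseteq\Omega\setminus\Omega_w$ containing $s$. Since $w$ satisfies (5), the element $\rho(\hat w)$ has non-zero components only at subsets $B\subseteq\Omega_w$. Hence
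$$\rho(\kappa_\tau\hat w)=\kappa_\tau\rho(\hat w)=0 .$$
Thus $\kappa_\tau\hat w$ lies in $H_m$. It is supported on at most $3m$ letters of $\Omega$, and agrees with $\hat w$ on the tuples containing $s$. Subtracting all these elements from $v$, for all $i$, leaves an element of $H_m$ supported on $\Omega\setminus\{s\}$. This proves the claim.

**ii)** Now let $v\in H_m$ be supported on $\Omega$ with $|\Omega|\le3m$. Choose $2m$ distinct letters $r_j,r'_j\notin\Omega$, and put $\kappa_j(x):=\kappa_{\{x_j,r_j,r'_j\}}$.

Fix $j$ and all entries of $x$ except $x_j$, and let $B$ be the set of fixed entries. Then
$$\sum_{x_j}\kappa_j(x)\,v(x)[x]=\sum_{x_j}v(x)[x].$$
Indeed, the left-hand side maps to zero in $U'_B$ by definition, and the right-hand side does so by (5). Their difference lies in $U_{B\cup\{r_j\}}\oplus U_{B\cup\{r'_j\}}$, so it vanishes by (3.2)a).

Applying this for $j=1,\dots,m$ in turn gives
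$$v=\sum_x\kappa_1(x)\cdots\kappa_m(x)\,v(x)[x]\in S(U).\qquad ♯$$

**(3.4) Proposition.** *Let $m\ge1$, $n\ge5m$ and $W\in\mathcal Q_{n,m}$. Then $I(W)/S(W)$ and $R(W)$ have level at most $m-1$. The class of each has the same level $m-1$ part as $\iota_n(2\,\partial e(W))$.*

**Proof.** The functor $W\mapsto I(W)/S(W)$ is right exact. By (3.3), $I(U)/S(U)$ embeds into $I(U')$. Hence $I(W)/S(W)$ has level at most $m-1$ for every $W$.

Next we show that the image of $\rho$ contains $S(W')$. Let $\Psi$ be a set of $m-1$ disjoint triples with transversal $B$, and let $r$ be a letter outside these triples. For $u\in W_{B\cup\{r\}}$ with image $\bar u\in W'_B$, we have $\rho(\kappa_\Psi u)=\kappa_\Psi\bar u$. By (3.2)a), these $\bar u$ span $W'_B$ as $r$ varies. So the image contains $\kappa_\Psi W'_B=\kappa_\Psi I(W')$.

By the first paragraph applied to $W'$, the cokernel of $\rho$ therefore has level at most $m-2$. For $m=1$ it is zero.

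Let $P$ be the projective cover of an irreducible module of level $m-1$. The map
$$\operatorname{Hom}(P,I(W)/S(W))\to\operatorname{Hom}(P,I(W'))$$
induced by $\rho$ is bijective for $W=U$, by (3.3) and the above. Both sides are right exact in $W$, so it is always bijective. Together with (3.2)a), this proves the assertions on $I(W)/S(W)$.

The elements $\kappa_\Phi$ are invariant under $g\mapsto g^{-1}$. Hence $R(W)=S(W^*)^\perp\cong(I(W^*)/S(W^*))^*$. So $R(W)$ has level at most $m-1$, and has the same level $m-1$ part as $I(((W^*)')^*)$. By (3.2)a) we have $e(((W^*)')^*)=2\,\partial e(W)$. ♯

For $\xi\in\mathcal G_m$, let $\mu_n(\xi)$ denote the level $m$ part of $\iota_n(\xi)$.

**(3.5) Theorem.** *Let $n\ge5m+1$.*

**a)** *The modules $D_n(\nu):=Q(W_n(\nu))$, for $\nu\in\mathcal{RP}_m$, are pairwise non-isomorphic and exhaust the irreducible modules of level $m$. The level $m$ part of $[I(W_n(\nu))]$ is $[D_n(\nu)]$.*

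**b)** *For $m\geq1$ and $0\le\xi\in\mathcal G_m$, the level $m-1$ part of $\iota_n(\xi)$ equals $\mu_n(\gamma_n(\xi))$ for a unique $\gamma_n(\xi)\in\mathcal G_{m-1}$, and*
$$2\,\partial\xi\ \le\ \gamma_n(\xi)\ \le\ 4\,\partial\xi .$$

**Proof.** For irreducible $W$ we have
$$[I(W)]=[Q(W)]+[I(W)/S(W)]+[S(W)\cap R(W)].$$
So a) follows from (3.1) and (3.4). By a) for $m-1$, the map $\mu_n$ is an order isomorphism from $\mathcal G_{m-1}$ onto the span of the irreducible modules of level $m-1$. Now b) follows from (3.4), since $0\le[S(W)\cap R(W)]\le[R(W)]$. ♯

**(3.6) Remark.** Both bounds in b) are attained. By [21], the quotient $\dim D_n([1])/\dim W_n([1])$ equals $n-2$ if $p\nmid n(n-1)$, and $n-4$ if $p\mid n-1$.

## 4 Degrees at small level

The classes $\gamma_n(\xi)$ depend on $n$ and $p$, and we do not determine them. Under repeated restriction they cancel, apart from two end terms. Restricting several steps at once is also the approach taken for linear representations in [9].

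**(4.1) Theorem.** *For $\nu\in\mathcal{RP}_m$ and $n\ge5m+4$ we have*
$$\frac{n-5m-3}{n-3m-3}\binom{n-2m-4}{m}\ \le\ \frac{\dim D_n(\nu)}{\dim W_n(\nu)}\ \le\ \binom nm .$$

**Proof.** The upper bound holds because $D_n(\nu)$ is a constituent of $I(W_n(\nu))$.

For $j\ge s:=5m+1$ put $f_j:=\delta\mu_j$ on $\mathcal G_m$, and use the same notation on $\mathcal G_{m-1}$. For $\xi=e(W_n(\nu))$, the quotient to be estimated is $f_n(\xi)/\delta(\xi)$. For $m=0$ we have $f_j=\delta$. So let $m\ge1$ and $0\le\xi\in\mathcal G_m$.

**i)** Apply (3) to $\iota_{j+1}(\xi)$, where $j\ge s$. Comparing level $m$ parts shows that $\partial\mu_{j+1}(\xi)$ has level $m$ part $\mu_j(\xi)$. The same statement holds with $m-1$ in place of $m$. In particular $f_{j+1}\ge f_j$ on non-negative classes in $\mathcal G_{m-1}$.

Comparing level $m-1$ parts now shows that the level $m-1$ part of $\partial\mu_{j+1}(\xi)$ is $\mu_j(y_j)$, where
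$$y_j=\partial\xi+\gamma_j(\xi)-\gamma_{j+1}(\xi).$$
Since $\partial\mu_{j+1}(\xi)\ge0$, we get $y_j\ge0$ and
$$f_{j+1}(\xi)\ge f_j(\xi)+f_j(y_j).$$

**ii)** For any $n\geq s$, put $Y_j:=y_j+\dots+y_{n-1}\geq0$. By (3.5)b),
$$Y_j=(n-j)\,\partial\xi+\gamma_j(\xi)-\gamma_n(\xi)\ \ge\ \max\{n-j-2,0\}\cdot\partial\xi .$$
On $\mathcal G_{m-1}$ put $g_s:=f_s$, and $g_j:=f_j-f_{j-1}$ for $j>s$. These functionals are non-negative on non-negative classes. Summation by parts gives
$$f_n(\xi)\ge\sum_{j=s}^{n-1}f_j(y_j)=\sum_{j=s}^{n-1}g_j(Y_j)\ge\sum_{j=s}^{n-3}(n-j-2)\,g_j(\partial\xi)=\sum_{j=5m+1}^{n-3}f_j(\partial\xi).$$

**iii)** Iterating this and using $\delta\partial=\delta$, we get $f_n(\xi)\geq\beta\cdot\delta(\xi)$. Here $\beta$ is the number of sequences $j_1,\dots,j_m$ with
$$j_i\ge5i+1,\qquad j_{i+1}\ge j_i+3,\qquad j_m\le n-3 .$$
Substitute $k_i:=j_i-2i-1$ and $N:=n-2m-4$. Then $\beta=\beta(N,m)$ counts the sequences $k_1<\dots<k_m\le N$ with $k_i\ge3i$.

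These ballot numbers satisfy $\beta(N,0)=1$ and $\beta(3m-1,m)=0$, and they obey Pascal's recursion for $N\ge3m$. Hence
$$\beta(N,m)=\binom Nm-2\binom N{m-1}=\frac{N-3m+1}{N-m+1}\binom Nm .\qquad ♯$$

## 5 James's Theorem for spin modules

We now reduce large levels to the range covered by (4.1).

**(5.1) Rounds.** Let $\pi\in\{0,1\}$. A *$\pi$-round* removes from $\lambda$ all normal nodes whose residue has parity $\pi$. Suppose there are $k\geq1$ such nodes, of which $k_0$ have residue $0$.

Removing the $i$-good node leaves the other $i$-normal nodes normal, and affects only the words of the residues $i-1$, $i$, $i+1$. So a round can be carried out by removing good nodes, with the residues in any order.

At each step we choose an available residue $i$ for which $w_i\,q(\tilde e_i\lambda)$ is minimal. If $k'$ nodes are still to be removed, then (1) gives
$$q(\lambda)\ge k'\,w_i\,q(\tilde e_i\lambda).$$
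The factor $k'w_i$ is at least $1$, except at the last step. The factors of the whole round have product
$$F:=k!\cdot2^{-(k+k_0)/2}.$$
We always have $F\ge1/2$, since $k!\ge2^{k-1}$. Moreover,
$$2k-k_0\ge4\quad\text{implies}\quad F\ge1.\tag{6}$$
For $k\ge4$ this follows from $k!\ge2^k$. The remaining cases are $k=3$ with $k_0\le2$, and $k=2$ with $k_0=0$, where it is immediate.

For a row of length $l$, let $b$ be the least non-negative residue of $l$ modulo $p$. The row is *null* if $b=0$. It is *ready* for a $\pi$-round if $b\ne0$ and $b\not\equiv\pi\pmod2$.

For $b\ne0$ we have $\operatorname{res}(l)\equiv b-1$ and $\operatorname{res}(l+1)\equiv b\pmod 2$. Hence, in the words of parity $\pi$, a ready row contributes only minus signs, and at least one. A row which is neither null nor ready contributes only plus signs.

The *base* of $\lambda$ is the longest run of null or ready rows starting at the bottom. It is *complete* if it contains all rows. Let $h$ be the number of ready rows in the base.

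**(5.2) Lemma.** *Perform a $\pi$-round, and let $h'$ be the corresponding number for the resulting partition and the parity $1-\pi$. There is $\eta\in\{0,1\}$, with $\eta=0$ if $\pi=1$, such that the following hold.*

**a)** *We have $2k-k_0\ge2h-\eta$.*

**b)** *If the base is complete, then the new base is complete and $h'=h-\eta$.*

**c)** *If the base is not complete, then $h'\ge h-\eta+1$.*

**Proof.** A minus sign can only be cancelled by an earlier plus sign. For $i\ge1$ of parity $\pi$, the base contributes no plus sign to the $i$-word. So each ready row of the base with $b\neq1$ loses one node of non-zero residue, and becomes ready for the next round.

If $\pi=1$, this covers all ready rows of the base, and null rows do not change.

Let $\pi=0$. List the rows of the base with $b\in\{0,1\}$ from the bottom, and let $u$ of them have $b=1$. The part of the $0$-word belonging to the base is $+$, followed by one block $--$ or $-+$ for each listed row.

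After a block $--$ no plus sign is left uncancelled, and after a block $-+$ exactly one is. Hence the second sign of every block $--$ survives. The first sign of a block survives if and only if the preceding block is $--$.

It follows that a listed row ends up with $b=p-1$, and so is ready for the next round, if the preceding listed row had $b=1$. Otherwise it ends up null or disappears. Put $\eta:=1$ if there is a last listed row and it has $b=1$, and $\eta:=0$ otherwise. Then the listed rows lose $2u-\eta$ nodes of residue $0$, and exactly $u-\eta$ of them become ready.

The number $2k-k_0$ counts removed nodes of non-zero residue twice, and those of residue $0$ once. This gives a). For both parities, the remaining rows of the old base are now null or ready, and exactly $h-\eta$ are ready. This gives b).

If the base is not complete, the first row above it is neither null nor ready. It does not change, so it is ready for the next round and joins the base. This gives c). ♯

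**(5.3) Proposition.** *Let $n\ge1$ and $\lambda\in\mathcal{RP}_n$. There is a chain*
$$\lambda=\lambda^{(n)},\ \lambda^{(n-1)},\ \dots,\ \lambda^{(n')}=\alpha_{n'}\qquad(n'\ge1),$$
*each step removing a good node, such that $q(\lambda)\ge2^{-4}q(\lambda^{(j)})$ for all $j$.*

**Proof.** The bottom row is not null, so it is ready for one parity. Starting with this parity, perform rounds of alternating parity as in (5.1). Stop as soon as, before a round, the partition has exactly one non-null row. Such a restricted partition is of the form $[p^a,b]$ with $0<b<p$, or a single row if $p=0$. So it equals $\alpha_{n'}$.

While the base is incomplete, $h$ does not decrease, by (5.2)c). A round with complete base is performed only if $h\ge2$, and then $h'\geq1$. Hence $h\ge1$ throughout. So every round removes a node, the partition never becomes empty, and the process stops.

Call a round *bad* if $2h-\eta<4$. By (6) and (5.2)a), all other rounds have $F\ge1$.

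While the base is incomplete, $h$ increases strictly in every $1$-round. In this phase there are at most two rounds with $h=1$, and at most one $0$-round with $h=2$. Once the base is complete, a bad round has $h=2$ and $\eta=1$, and it ends the process.

So there are at most four bad rounds, each with $F\ge1/2$. An unfinished round contributes a factor of at least $1$. ♯

By (2) we have $q(\alpha_{n'})\ge2^{-n'/2-1}$. Hence (5.3) gives $d^\nu\ge2^{m/2-5}$ for all $\nu\in\mathcal{RP}_m$, and therefore
$$\dim W_n(\nu)\ \ge\ d^{\alpha_{n-m}}\,d^\nu\ \ge\ 2^{n/2-6}.$$
For $n\ge6m+4$, the fraction in the lower bound of (4.1) is at least $1/3$. Thus
$$\dim D_n(\nu)\ \ge\ \frac13\binom{n-2m-4}m\,2^{n/2-6}\qquad(n\ge6m+4).\tag{7}$$

**(5.4) Theorem.** *Let $D$ be an irreducible $\mathcal T_n$-module of level $m$, where $n\le6m+3$. Then $\dim D\ge2^{n-18}$.*

**Proof.** **i)** We first treat the boundary. For all $l\ge0$ we have
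$$\binom{4l}l\ge\frac38\cdot8^l .$$
Indeed, the values for $l\le3$ are $1,4,28,220$. The quotient of consecutive values is $4\prod_{i=1}^3\frac{4l+i}{3l+i}$, which increases with $l$ and exceeds $8$ for $l=3$.

Suppose that $\sigma\in\mathcal{RP}_j$, that $D^\sigma$ has level $l$, and that $4\le j-6l\le8$. Then (7) gives
$$\dim D^\sigma\ \ge\ 2^{3l-3}\cdot2^{j/2-6}\ \ge\ 2^{j-13},$$
and hence $q(\sigma)\ge2^{-14}$.

**ii)** Write $D=D^\lambda$, and take the chain from (5.3). Let $m_j$ be the level of $D^{\lambda^{(j)}}$, and put $r_j:=j-6m_j$. By hypothesis $r_n\le3$.

By (2.3), $D^{\lambda^{(j)}}$ is a quotient of the module induced from $D^{\lambda^{(j-1)}}$. Hence $m_j\le m_{j-1}+1$, that is $r_{j-1}\le r_j+5$.

If some $r_j$ is at least $4$, take the largest such $j$. Then $4\le r_j\le8$, and $q(\lambda^{(j)})\ge2^{-14}$ by i). Otherwise $n'=r_{n'}\le3$, and $q(\lambda^{(n')})\ge2^{-3}$. In both cases (5.3) yields $q(\lambda)\ge2^{-18}$. ♯

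**(5.5) Remark.** In [17], the exceptional steps of the descent occur at Jantzen-Seitz partitions, and one further restriction compensates for them. In [13], their spin analogues are treated by restricting through up to eight steps. Lemma (5.2) avoids such a case analysis: it shows that the entire descent has at most four exceptional rounds, for every $p$ including $p=3$.

## 6 Explicit results

**(6.1) Theorem.** *Every irreducible $\mathcal T_n$-module of degree less than $2^{n-18}$ is isomorphic to $D_n(\nu)$, for a unique $m\le(n-4)/6$ and a unique $\nu\in\mathcal{RP}_m$. Its degree satisfies the bounds in (4.1).*

**Proof.** Combine (5.4), (3.5) and (4.1). ♯

Let $n\ge12$, let $G$ be a double cover of $\mathcal S_n$ or $\mathcal A_n$, and let $\mathfrak d$ be its smallest faithful irreducible degree over $\mathbb F$. Then $2^{n/2-2}\le\mathfrak d\le2^{n/2}$ by [13]. Every faithful irreducible $\mathbb FG$-module $V$ is a constituent of a unique $D^\lambda$, and $\dim V$ equals $\dim D^\lambda$ or half of it, see [13, Sect.2.5].

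Hence (6.1) covers all $V$ with $\dim V<2^{n-19}$, and in particular all $V$ with $\dim V<2^{-19}\mathfrak d^2$. Given $\epsilon>0$, this includes all $V$ of degree at most $\mathfrak d^{2-\epsilon}$ as soon as $n>4+38/\epsilon$, independently of $p$.

**(6.2) Theorem.** *Let $k\ge0$, and let $D$ be an irreducible $\mathcal T_n$-module.*

**a)** *If $n\ge6k+10$ and $D$ has level greater than $k$, then*
$$\dim D\ \ge\ \min\Big\{2^{n-18},\ \frac1{192}\binom{n-2k-6}{k+1}2^{n/2}\Big\}.$$

**b)** *If $n\ge400\,(k+1)!$, then $\dim D\le n^k2^{n/2}$ if and only if $D\cong D_n(\nu)$ with $|\nu|\le k$.*

**Proof.** **a)** By (5.4) and (7), it suffices to show that $\binom{n-2m-4}m$ increases with $m$ in the range $m\le(n-4)/6$. If $m+1$ lies in this range, then $N:=n-2m-4\ge4m+6$. The quotient of consecutive terms is
$$\frac{N-m}{N}\cdot\frac{N-m-1}{N-1}\cdot\frac{N-m-2}{m+1}\ \ge\ \frac34\cdot\frac34\cdot3>1 .$$

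**b)** Let $|\nu|=m\le k$. Using (2) and $\dim D^\nu\le m!$, we get
$$\dim D_n(\nu)\le\binom nm\,2^{(n-m)/2}\,m!\le n^k2^{n/2}.$$
For the converse, note that $n\ge6(k+1)(k+2)$. Bernoulli's inequality gives
$$\binom{n-2k-6}{k+1}\ge\frac{(n-3k-6)^{k+1}}{(k+1)!}\ge\frac{n^{k+1}}{2\,(k+1)!}\ge200\,n^k .$$
We also have $k\le\log_2n$, and $(\log_2n)^2+18<n/2$ for $n\ge400$. So both terms of the minimum in a) exceed $n^k2^{n/2}$. ♯

For fixed $p>0$ and large $n$, the labels of these modules have a simple form. Sums of partitions are taken row by row.

**(6.3) Proposition.** *Let $p>0$ and $n\ge\max\{2p^2,5m+1\}$. Then $D_n(\nu)\cong D^{\alpha_{n-m}+\nu}$ for all $\nu\in\mathcal{RP}_m$.*

**Proof.** The partition $\nu$ has at most $m/p+p-1$ rows. The partition $\alpha_{n-m}$ has at least $(n-m)/p-1$ rows of length $p$. The latter number is larger, since $n-2m>p^2$. Hence $\lambda:=\alpha_{n-m}+\nu$ lies in $\mathcal{RP}_n$, and has exactly $m$ nodes to the right of column $p$.

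We use the Schur functor for the supergroup $Q(n)$, which takes the $(1^n)$-weight space. It is exact. For restricted $\sigma$, it sends the irreducible polynomial module $L(\sigma)$ of highest weight $\sigma$ to the irreducible module of the Sergeev superalgebra corresponding to $D^\sigma$. This is shown in [2], and the agreement of the labels is [11, Thm.B].

The $(1^n)$-weight space of $L(\alpha_{n-m})\otimes L(\nu)$ is a direct sum of products of weight spaces, indexed by the $m$-subsets of $\{1,\dots,n\}$. So it is induced from the outer tensor product of the images of the two factors.

The module $L(\alpha_{n-m})\otimes L(\nu)$ has highest weight $\lambda$, and hence has $L(\lambda)$ as a constituent. Passing back to $\mathcal T_n$, see [7, Sect.13.2], we find that $D^\lambda$ is a constituent of $I(W_n(\nu))$.

By induction on $m$, a module of level $j<m$ has a label with exactly $j$ nodes to the right of column $p$. Hence $D^\lambda$ has level $m$, and (3.5)a) gives $D^\lambda\cong D_n(\nu)$. ♯

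For $m=1$ this agrees with the labels of the second basic spin modules found in [13].

**(6.4) The first levels.** By (6.2)b), for $n\ge9600$ the irreducible modules of degree at most $n^32^{n/2}$ are exactly the $D_n(\nu)$ in the following table. The last column is taken from (4.1), and its error terms are uniform in $p$.

| level | $\nu$ | $\dim D_n(\nu)/\dim W_n(\nu)$ |
|---|---|---|
| $0$ | $[\,]$ | $1$ |
| $1$ | $[1]$ | $n+O(1)$ |
| $2$ | $[2]$ | $n^2/2+O(n)$ |
| $3$ | $[2,1]$, and $[3]$ if $p\ne3$ | $n^3/6+O(n^2)$ |

The first two rows are the basic and second basic spin modules. For large $n$, the third smallest irreducible module is therefore $D_n([2])$. Its degree has order $n^22^{n/2}$, whereas the lower bound in [13] has order $n\,2^{n/2}$.
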